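\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed,parskip}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\gr}{grad}

\begin{document}

\begin{center}
{\Large\bf Scale vs.\ Conformal Invariance for\\ Free Massless Particles of Any Spin}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We study scale vs.\ conformal invariance for free massless particles of any finite spin, bosonic or fermionic and of any symmetry type, in every $D\geq4$. We show that the gauge-invariant theory can always be embedded into a free conformal field theory with a local action. The gauge potential can be made a primary, except for bosons whose Young diagram has $(D-2)/2$ rows. For these it cannot, and a one-derivative field strength takes its place. Unless the theory is already conformal, no conformal theory containing it can be unitary, or can even satisfy its field equations as operator identities. For the Fronsdal and Fang-Fronsdal actions we find the conformal gauge explicitly, ghosts included, proving a conjecture of Farnsworth, Hinterbichler and Hul\'ik.
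\end{abstract}

\section{Introduction}

Fixed points of the renormalization group are scale invariant, and most unitary examples are also conformal. Under suitable assumptions on the stress tensor this is a theorem in $D=2$ \cite{Polchinski}, and there are strong arguments for it in $D=4$ \cite{DKST} (see \cite{Nakayama} for a review). Free gauge fields supply the simplest exceptions. Maxwell theory in $D>4$ is not conformal \cite{JackiwPi,ENR}, but El-Showk, Nakayama and Rychkov found that it is a subsector of a non-unitary conformal field theory (CFT). They asked whether every unitary scale invariant theory can be completed in this way \cite{ENR}. The extension to $p$-forms was anticipated in \cite{DZ}, and the conformal $p$-form action is known to amount to a covariant gauge choice \cite{OS}.

Farnsworth, Hinterbichler and Hul\'ik treated linearized gravity, the infrared fixed point of quantum gravity \cite{FHH} (see \cite{FHH2} for curved backgrounds). They showed that its correlators are conformal in $D=4$, and that in $D>4$ a `conformal gauge' embeds it into a non-unitary CFT. They conjectured that such a gauge exists for every integer spin in $D>4$, and that it cannot be reached in $D=4$.

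Here we treat all massless particles of finite spin. Such a particle is labeled by a highest weight $\lambda$ of the little group $Spin(D-2)$. Its gauge-invariant theory is the Gaussian theory generated by a generalized Weyl operator $W$. By an \emph{embedding} we mean a CFT containing a local operator with the same Lorentz type, dimension and correlators as $W$. By a \emph{conformal gauge} we mean an embedding in which this operator is the Weyl tensor of a traceless potential, and the potential is a primary. We prove the following for all $D\geq4$ and all $\lambda$.

\begin{enumerate}
\item There is always an embedding into a free CFT with a local action of at most second order in derivatives. The operator $W$ is obtained by differentiating the following primary:
\begin{center}
\begin{tabular}{l|c|c}
particle & Lorentz type & dimension\\ \hline
boson with fewer than $(D-2)/2$ rows & $(\lambda,0)$ & $(D-2)/2$\\
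fermion & $(\lambda,\frac12)$ & $(D-1)/2$\\
boson with $(D-2)/2$ rows & $(\lambda,1)$ & $D/2$
\end{tabular}
\end{center}
\item The first two lines of the table are conformal gauges. For the particles in the third line no conformal gauge exists.
\item A unitary embedding exists only for the scalar, the spinor and, in even $D$, the weights $\lambda=(s,\dots,s)$. These theories are themselves conformal. For every other particle, the field equations of $W$ fail as operator identities in any embedding, unitary or not.
\item For symmetric tensors in $D>4$, and symmetric tensor-spinors in $D\geq4$, a local Faddeev-Popov gauge-fixing of the standard action makes the whole action conformal, including the traces and the ghosts.
\end{enumerate}

The conjecture of \cite{FHH} is the case $\lambda=(s,0,\dots,0)$. The general answer also contains behavior that spins 1 and 2 do not show. The gravitino has a conformal gauge even in $D=4$. The hook field $\lambda=(2,1)$ in $D=6$ is not conformal and has no conformal gauge, yet it still embeds into a CFT.

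Several ingredients are known. The list of conformal particles in statement 3 is Siegel's \cite{Siegel,AL}, and the failure of conformal symmetry in the gauge-invariant potential formulation was analyzed in \cite{BBG}. The conformal kinetic operators that we use are due to Fegan \cite{Fegan} and Branson \cite{Branson}; see also \cite{EO,Anselmi,Vasiliev,ERR}. Our computation of their eigenvalues is a flat space version of the spectrum generating method of \cite{BOO}, and their ellipticity is studied in \cite{Branson2}. We include short derivations of the properties we need. The new step is to show that these theories contain the unitary gauge theories, and to determine what no embedding can achieve.

\textbf{Conventions:} We work in Euclidean signature, with correlators at separated points and $n=\lfloor D/2\rfloor$. Fermions are Dirac. Representations of $Spin(D)$ are labeled by highest weights $\ell=(\ell_1,\dots,\ell_n)$. In even $D$, a field or particle whose last label is non-zero is understood to include its mirror image, in which that label changes sign. Each column of a Young diagram is normalized as a differential form, so that $e_1\wedge e_2$ has unit norm. The rotation generators act on vectors as $(\cJ_{\mu\nu}v)_\rho=\delta_{\mu\rho}v_\nu-\delta_{\nu\rho}v_\mu$.

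We use three standard facts. The Casimir is $-\frac12\cJ_{\mu\nu}\cJ_{\mu\nu}=\sum_i\ell_i(\ell_i+D-2i)$. The product of $\ell$ with a vector contains each dominant weight $\ell\pm e_i$ once, together with $\ell$ itself if $D$ is odd and $\ell_n>0$. The restriction of $\ell$ to $Spin(D-1)$ contains once each weight $m$, with $m_i-\ell_i$ integer, that satisfies
\begin{equation}\label{branch}
\ell_1\geq m_1\geq\ell_2\geq\dots\geq m_{n-1}\geq|\ell_n|\ \ (D\text{ even}),\qquad
\ell_1\geq m_1\geq\dots\geq\ell_n\geq|m_n|\ \ (D\text{ odd}).
\end{equation}

\section{The free massless fixed points}

Let $\lambda_1\geq\dots\geq\lambda_{n-1}\geq0$ be all integers or all half-integers, and set $s=\lambda_1$ and $r=\lfloor s\rfloor$. Covariant gauge-invariant actions for these particles are given in \cite{Fronsdal,FF,Labastida,CFMS}. The Weyl operator depends only on the traceless (for fermions, $\gamma$-traceless) part $\phi$ of the potential. The fields $\phi$ and $W$ take values in
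\begin{equation}
V=(\lambda,k),\qquad U=(s,\lambda_1,\dots,\lambda_{n-1}),
\end{equation}
respectively, where $k=0$ for bosons and $k=\frac12$ for fermions. The tensor indices of $\phi$ form a Young diagram with $r$ columns, and $W$ is obtained by taking the curl on each column:
\begin{equation}\label{Wdef}
W=\cW(\partial)\phi,\qquad \cW(p)\phi={\cal P}_U\,(p\wedge_1)\cdots(p\wedge_r)\,\phi,\qquad \Delta_W=\tfrac D2+s-1 .
\end{equation}
Here ${\cal P}_U$ is the projector onto $U$, which removes all traces.

For real $p\neq0$, let $V_\perp(p)\subset V$ consist of the tensors whose vector indices are all transverse to $p$. The map $\cW(p)$ commutes with the $Spin(D-1)$ that fixes $p$. By \eqref{branch}, for $i\leq n-1$ a weight occurring in $V$ has $m_i\leq\lambda_i$, while a weight occurring in $U$ has $m_i\geq\lambda_i$. The only common weights are therefore $m=\lambda$ in even $D$ and $m=(\lambda,\pm k)$ in odd $D$. These are the components that make up $V_\perp(p)$, so
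\begin{equation}\label{key}
\cW(p)\ \text{vanishes on the orthogonal complement of}\ V_\perp(p).
\end{equation}
The complement consists of the traceless parts of gradients, so this is the statement of gauge invariance.

The two-point function $G_W=\la W\bar W\ra$ is
\begin{equation}\label{GW}
G_W(p)=\frac{\cN(p)}{p^2},\qquad
\cN=\cW\,\cW^\dagger\ \ \text{(bosons)},\qquad
\cN=-i\,\cW\,\slashed p\,\cW^\dagger\ \ \text{(fermions)}.
\end{equation}
To verify this, note that $\cN$ is a polynomial of degree $2s$ and that multiples of $p^2$ give contact terms. It is therefore enough to evaluate $\cN$ at complex null $p$. Choose a null $q$ with $p\cdot q=1$, and grade all representations by the boost $b=p_\mu q_\nu\cJ_{\mu\nu}$, for which $bp=p$ and $bq=-q$. In a representation $\ell$ the grades run from $-\ell_1$ to $\ell_1$. The top grade is the $Spin(D-2)$ representation $(\ell_2,\dots,\ell_n)$. The bottom grade is the same in odd $D$ and is its mirror image in even $D$.

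A covariant polynomial of degree $d$ in $p$ raises the grade by $d$. Hence $\cN(p)$ maps the bottom grade $U_{-s}$ to the top grade $U_s$ and annihilates the others. These two spaces are spanned by $q\wedge\epsilon$ and $p\wedge\epsilon$, where the wedge is taken on every column and $\epsilon\in V$ is transverse to $p$ and $q$. For fermions we also require $\slashed q\epsilon=0$ and $\slashed p\epsilon=0$ respectively. These tensors have no traces to remove, so $\cN(p)$ sends $q\wedge\epsilon$ to $p\wedge\epsilon$ for bosons, and to $-i\,p\wedge\slashed p\epsilon$ for fermions. This is the sum over physical polarizations. Thus \eqref{GW} is the correlator of $W$ in the Fock space of the particle $\lambda$, and the theory that it generates by Wick contraction is unitary and scale invariant.

The field equations and the conformal transformations can both be expressed through one matrix. On a field $\Phi_\mu$ in the product of a vector and a representation $\ell$, define $(M\Phi)_\mu=\cJ_{\nu\mu}\Phi_\nu$, with $\cJ$ acting on $\ell$. Then $2M$ is the Casimir of the product minus the Casimirs of the factors, so
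\begin{equation}\label{Meig}
M=\ell_i+1-i\ \ \text{on }\ell+e_i,\qquad
M=i+1-D-\ell_i\ \ \text{on }\ell-e_i,\qquad
M=-\tfrac{D-1}2\ \ \text{on }\ell .
\end{equation}
For null $p$ and $v\in U$ we have
\begin{equation}\label{top}
(M-s)(p\otimes v)=0\quad\Longleftrightarrow\quad v\in U_s .
\end{equation}
Indeed, contracting the equation with $q$ gives $bv=sv$. Its transverse components say that $v$ is annihilated by the null rotations $p_\nu\cJ_{\nu i}$, which is automatic on $U_s$ because they raise the grade. Since $\cN(p)$ has image $U_s$, the correlator \eqref{GW} obeys the field equations
\begin{equation}\label{eom}
\Box W=0,\qquad (M-s)\,\partial W=0 .
\end{equation}
For $s>0$ the first equation is the divergence of the second. For the photon the second gives Maxwell's equations, and for the graviton it says that the Weyl tensor is conserved and dual conserved.

A primary of dimension $\Delta$ transforms under special conformal transformations by
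\begin{equation}\label{sct}
\delta^\sigma_\Delta=-2x_\sigma\,x\cdot\partial+x^2\partial_\sigma-2\Delta x_\sigma-2x_\rho\cJ_{\sigma\rho},
\end{equation}
whose adjoint is $-\delta^\sigma_{D-\Delta}$. Differentiating gives
\begin{equation}\label{dsct}
\partial\,(\delta^\sigma_\Delta\phi)=\delta^\sigma_{\Delta+1}(\partial\phi)-2(\Delta+M)(e_\sigma\otimes\phi),
\end{equation}
where $\delta^\sigma_{\Delta+1}$ also rotates the derivative index. The components of $\partial\phi$ on which $\Delta+M=0$ are therefore again primary \cite{Fegan}.

\section{Conformal embeddings of the correlation functions}

By \eqref{key}, any covariant propagator for $\phi$ that is canonical on $V_\perp(p)$ reproduces \eqref{GW}. We need to decide when such a propagator can be conformal.

In momentum space \eqref{sct} is, up to a factor,
\begin{equation}\label{sctp}
p_\sigma\partial_p^2-2\,(p\cdot\partial_p+D-\Delta)\frac{\partial}{\partial p_\sigma}+2\cJ_{\sigma\rho}\frac{\partial}{\partial p_\rho}.
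\end{equation}
A Gaussian field is a primary when this operator annihilates its two-point function $G(p)$. The functions $G$ to which we apply this will be homogeneous of degree at least $-2$. For them it suffices to check
\begin{equation}\label{ward}
\delta^\sigma_\Delta\,G=G\,\delta^\sigma_{D-\Delta}
\end{equation}
on test functions supported away from $p=0$. Taking the test function to be locally constant then shows that \eqref{sctp} annihilates $G$ for $p\neq0$. The remainder is homogeneous of degree at least $-3>-D$, so it cannot be a non-zero distribution supported at $p=0$.

\subsection{Fermions, and bosons with fewer than $(D-2)/2$ rows}\label{regular}

For a boson, set $\Delta=D/2-1$. By \eqref{Meig}, with $\ell=(\lambda,0)$,
\begin{equation}\label{Beig}
\Delta+M=\pm\left(\ell_i+\tfrac D2-i\right)\quad\text{on }\ell\pm e_i .
\end{equation}
This vanishes only for $i=n=D/2$, and the components $(\lambda,\pm1)$ are present only when $\lambda$ has $(D-2)/2$ rows. With fewer rows we can therefore write the action
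\begin{equation}\label{Sbos}
S=\frac c2\int d^Dx\,\big\la\partial\phi,\,(\Delta+M)^{-1}\partial\phi\big\ra=\frac12\int d^Dx\,\la\phi,K\phi\ra ,
\end{equation}
whose kinetic operator is Branson's \cite{Branson}. It is conformally invariant. The first term in \eqref{dsct} does not contribute to its variation because $\delta^\sigma_{D/2}$ is anti-Hermitian, and the second contributes the total derivative $-c\,\partial_\sigma\la\phi,\phi\ra$.

For $v\in V_\perp(p)$ the tensor $p\otimes v$ is traceless. It thus lies in the components $\ell+e_i$, on which \eqref{Beig} is positive. We can therefore choose $c>0$ so that $K(p)=p^2$ on $V_\perp(p)$.

For a fermion, set $\Delta=(D-1)/2$ and take
\begin{equation}\label{Sferm}
S=\int d^Dx\,\bar\phi\,\slashed\partial\,\phi,\qquad K={\cal P}_V\,\slashed\partial .
\end{equation}
The expression $K\phi$ involves only those components of $\partial\phi$ that have the same Casimir as $V$. On these $M=-(D-1)/2$, so $K\phi$ is a primary of dimension $D-\Delta$ and the action is conformally invariant. If $v$ is transverse and $\gamma$-traceless then so is $\slashed pv$, and hence $K(p)=i\slashed p$ on $V_\perp(p)$.

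We must still show that these actions have no leftover gauge symmetry. Let $T$ be any covariant differential operator of order $2\alpha$ that maps primaries of dimension $D/2-\alpha$ in $V$ to primaries of dimension $D/2+\alpha$. Here $\alpha=1$ for bosons and $\alpha=\frac12$ for fermions. Acting on a function that is locally constant in momentum space shows that \eqref{sctp}, with $\Delta=D/2+\alpha$, annihilates $T(p)$.

Evaluate this condition at $p=e_D$ with $\sigma=a<D$, and write $X_a=\cJ_{aD}$. Covariance gives $\partial T/\partial p_a=[X_a,T]$ and homogeneity gives $\partial T/\partial p_D=2\alpha T$. The condition becomes
\begin{equation}\label{step}
\left[\left(\alpha+\tfrac D2-1\right)X_a-\cJ_{ab}X_b,\ T\right]=2\alpha X_aT ,
\end{equation}
with $b$ summed up to $D-1$. The Casimir $C$ of $Spin(D-1)$ satisfies $[C,X_a]=2\cJ_{ab}X_b-(D-2)X_a$. If $Z$ denotes the block of $X_a$ that takes weight $m$ to weight $m'$, then \eqref{step} reads
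\begin{equation}\label{rec}
(\kappa-\alpha)\,TZ=(\kappa+\alpha)\,ZT,\qquad \kappa=\tfrac12\big(C(m')-C(m)\big).
\end{equation}

Since $X_a$ is a vector, $m'$ is either $m$ or $m\pm e_i$. A step $m\to m+e_i$ has
\begin{equation}
\kappa=m_i+\tfrac D2-i ,
\end{equation}
and the reverse step has the opposite value. For the bosons considered here, steps occur only in rows with $\lambda_i>0$, so $i<D/2-1$ and $|\kappa|>1$. For fermions, steps with $i\leq n-1$ have $|\kappa|\geq\frac32$. The remaining blocks, with $m'=m$ or $m_n=\pm\frac12\to\mp\frac12$, have $\kappa=0$.

In all cases $\kappa\neq\alpha$, so by \eqref{rec} the kernel of $T(e_D)$ is preserved by every $X_a$. It is then a $Spin(D)$ subrepresentation of $V$. Now $V$ is irreducible or the sum of two inequivalent mirror images, and each irreducible piece contains transverse tensors. Since $K$ is injective on transverse tensors, its kernel is zero.

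The propagator $K^{-1}$ therefore exists. It obeys \eqref{ward} because $K\delta^\sigma_\Delta=\delta^\sigma_{D-\Delta}K$, and by \eqref{key}
\begin{equation}
\cW(p)\,K(p)^{-1}\,\cW(p)^\dagger=G_W(p).
\end{equation}
All higher correlators agree by Wick's theorem. This establishes the conformal gauge for the first two lines of the table.

For bosons, \eqref{rec} also determines the propagator. The non-zero blocks $Z$ connect all the weights $m$, because $V$ is irreducible. The eigenvalue of $K$ on weight $m$ is thus
\begin{equation}\label{eig}
K_m=p^2\prod_{i:\,\lambda_i>0}\frac{(m_i+\frac D2-i)(m_i+\frac D2-i-1)}{(\lambda_i+\frac D2-i)(\lambda_i+\frac D2-i-1)} .
\end{equation}
For the photon the longitudinal eigenvalue is $p^2(D-4)/D$, which is the gauge found in \cite{ENR}.

\subsection{Bosons with $(D-2)/2$ rows}\label{exceptional}

Now let $D=2n$ and let $\lambda$ be bosonic with $\lambda_{n-1}\geq1$. This includes every integer spin $s\geq1$ in $D=4$. Define a partial field strength by taking the curl on the first column only:
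\begin{equation}
F=\cF(\partial)\phi,\qquad \cF(p)\phi=p\wedge_1\phi-\text{traces}.
\end{equation}
It lies in $(\lambda,1)\oplus(\lambda,-1)$, where \eqref{Beig} vanishes. So if $\phi$ is a primary of dimension $D/2-1$, then $F$ is a primary of dimension $D/2$. Trace terms remain trace terms under further curls, and ${\cal P}_U$ removes them. Hence
\begin{equation}\label{factor}
\cW=\cW'\cF,\qquad \cW'(p)={\cal P}_U\,(p\wedge_2)\cdots(p\wedge_s).
\end{equation}

This rules out a conformal gauge. If $W=\cW(\partial)\phi$ with $\phi$ primary, then $\phi$ has dimension $\Delta_W-s=D/2-1$. The primaries $F$ and $\phi$ have different dimensions, so $\la F\phi\ra=0$. By \eqref{factor} we then get $\la WW\ra=0$, contradicting \eqref{GW}. The argument does not depend on the form of the gauge-fixing or on what other fields are present.

An embedding nevertheless exists. Take
\begin{equation}\label{SF}
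S=\frac12\int d^Dx\,\la F,F\ra,\qquad K=\cF^\dagger\cF .
\end{equation}
This action is conformally invariant. The kernel of $K(p)$ is a gauge symmetry, under which $F$ is invariant. Let $K^+$ be the inverse of $K$ on the orthogonal complement of the kernel, extended by zero. Then
\begin{equation}
\la FF\ra(p)=\cF K^+\cF^\dagger\equiv Q(p)
\end{equation}
is the orthogonal projector onto the image of $\cF(p)$.

We check that this correlator is conformal. A test function $f$ supported away from $p=0$ with $Qf=f$ has the form $\cF g$, where $g=K^+\cF^\dagger f$ is smooth. Since $\delta^\sigma_{D/2}\cF=\cF\delta^\sigma_{D/2-1}$, the space of such $f$ is preserved by $\delta^\sigma_{D/2}$. This operator is anti-Hermitian, so it also preserves the orthogonal complement. It therefore commutes with $Q$, which is \eqref{ward} with $\Delta=D/2$. Thus $F$ generates a CFT.

For $v\in V_\perp(p)$ the tensor $p\wedge_1v$ is already traceless, so $K=p^2$ on $V_\perp(p)$. By \eqref{key} and \eqref{factor}, the local operator $\cW'(\partial)F$ has two-point function
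\begin{equation}
\cW'Q\,\cW'^\dagger=\cW K^+\cW^\dagger=G_W .
\end{equation}
This completes the proof of statements 1 and 2.

For the graviton in $D=4$, \eqref{SF} is the two-derivative conformal spin-2 action with a scalar gauge symmetry studied in \cite{DN,EO,Anselmi,FHH2}. The Weyl correlators of linearized Einstein gravity can thus be computed from a local, manifestly conformal action, even though there is no conformal gauge.

\subsection{Unitarity and the field equations}\label{unitarity}

We first confirm that the particles listed in statement 3 need no extension. The scalar and spinor are standard, so let $D=2n$ and $\lambda=(s,\dots,s)$ with $s\geq1$. The two halves $U^\pm=(s,\dots,s,\pm s)$ of $U$ remain irreducible under $Spin(D-1)$, by \eqref{branch}.

The top and bottom grades of a given half are inequivalent under $Spin(D-2)$. Hence $\cN(p)$ at null $p$, and with it $G_W(x)$, has only the blocks $U^\pm\to U^\mp$. Let $I(x)$ be the action on $U$ of the reflection $\delta_{\mu\nu}-2x_\mu x_\nu/x^2$, including the factor $\slashed x/|x|$ for fermions. By Schur's lemma, each block of $G_W(x)$ is proportional to that of $I(x)/|x|^{2\Delta_W}$. This is the two-point structure of a primary, so the theory is a unitary CFT.

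For bosons the coefficient is easily found. Fix a null pair $z,\bar z$ with $z\cdot\bar z=1$, and consider the matrix element from $\bar z\wedge\epsilon$ to $z\wedge\epsilon$. For $\cN(p)$, the grading forces it to be a multiple of $(\bar z\cdot p)^{2s}$, and setting $p=z$ shows that the multiple is 1. For $I(x)$, with $x$ in the plane of $z$ and $\bar z$, it is $[-2(\bar z\cdot x)^2/x^2]^s$. Applying $(-i\bar z\cdot\partial)^{2s}$ to the scalar propagator $\Gamma(n-1)/(4\pi^n|x|^{D-2})$ gives
\begin{equation}
G_W(x)=\frac{2^{s-2}\,\Gamma\!\left(\frac D2+2s-1\right)}{\pi^{D/2}}\,\frac{I(x)}{|x|^{D+2s-2}} .
\end{equation}
For $D=4$ and $s=2$ the coefficient is $24/\pi^2$. Converting from forms to tensor components gives a factor of 2 for each column, and we recover the value $96/\pi^2$ of \cite{FHH}.

For the converse, let $s\geq1$ and consider any embedding, not necessarily free or unitary. Suppose that \eqref{eom} and its conjugate hold in two-point functions with all local operators. The special conformal variation of $W$ is $\delta^\sigma_{\Delta_W}W+Y^\sigma$, where $Y^\sigma$ is a local operator of dimension $\Delta_W-1$. The Ward identity is
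\begin{equation}\label{wardY}
\delta^\sigma_{\Delta_W}G_W(x)+\la Y^\sigma(x)\bar W(0)\ra+\la W(x)\bar Y^\sigma(0)\ra=0 .
\end{equation}
We show that the last term vanishes. The same argument applies to the middle term.

The correlator $\la W\bar Y\ra$ is harmonic for $x\neq0$ and homogeneous of degree $-(D-2)-(2s-1)$. By the multipole expansion it equals $A(\partial)|x|^{2-D}$ for a unique harmonic polynomial $A$ of degree $2s-1$, which is covariant by uniqueness. A polynomial in $\partial$ annihilates $|x|^{2-D}$ away from the origin only if it vanishes on the null cone. So by \eqref{eom} and \eqref{top}, the image of $A(p)$ at null $p$ lies in $U_s$.

The null rotations fix $p$, so they commute with $A(p)$. They also annihilate $U_s$. Hence $A(p)$ vanishes on their images, which in an irreducible component $\ell$ of its domain span every grade except the bottom one. If $A(p)$ is non-zero on this component, it must map grade $-\ell_1$ to grade $s$, which requires $\ell_1=s-1$. It must also match the $Spin(D-2)$ representations in these two grades, which requires $|\ell_2|=\lambda_1=s$. This is impossible, since $\ell_1\geq|\ell_2|$. So $A$ vanishes on the null cone and, being harmonic, vanishes identically.

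The Ward identity \eqref{wardY} now says $\delta^\sigma_{\Delta_W}G_W=0$. Applying $(M-s)\partial$ and using \eqref{dsct} and \eqref{eom}, we find
\begin{equation}
(M-s)(M+\Delta_W)\big(e_\sigma\otimes G_W(x)v\big)=0
\end{equation}
for all $\sigma$, $x$ and $v$. The vectors $G_W(x)v$ span a non-zero subrepresentation of $U$, and mirror images give the same eigenvalues of $M$. So the only eigenvalues of $M$ on the product of a vector and $U$ are $s$ and $-\Delta_W$.

Let $t$ be the number of labels of $U=(s,\lambda)$ that are equal to $s$. Since $s\geq1$, lowering the $t$-th label by one gives a dominant weight. By \eqref{Meig} its eigenvalue is $t+1-D-s$, which is negative and so must equal $-\Delta_W=1-D/2-s$. Therefore $t=D/2$, which means that $D$ is even and $\lambda=(s,\dots,s)$.

Finally, in any embedding the operators in \eqref{eom} have vanishing two-point functions with their own conjugates. If the embedding is unitary, the Cauchy-Schwarz inequality makes their two-point functions with all operators vanish, so our assumption holds automatically. This proves statement 3. It also shows that the remaining theories are not themselves conformal, since they would then be their own unitary embeddings.

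For the graviton in $D>4$, the two conservation conditions on $W$ were described in \cite{FHH} as shortening conditions of the enlarged conformal multiplet. They do hold within the gauge-invariant sector, but we see that they cannot both hold in the full multiplet.

\section{Gauge-fixing the higher spin actions}

The standard higher spin actions contain trace fields as well as $\phi$, and gauge-fixing them introduces ghosts. We now show that all of these can be made conformal at once.

Represent a symmetric tensor of rank $j$ by a polynomial of degree $j$ in an auxiliary vector $u$, with the inner product for which $u^\dagger=\partial_u$. On traceless tensors of rank $j$ define the divergence and the traceless gradient,
\begin{equation}
\dv=\partial\cdot\partial_u,\qquad \gr=u\cdot\partial-\frac{u^2}{D+2j-2}\dv .
\end{equation}
Under the integral $\gr^\dagger=-\dv$, and commuting $\dv$ through $\gr$ gives, on rank $j$,
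\begin{equation}\label{dg}
\dv\gr=\Box+\frac{D+2j-4}{D+2j-2}\gr\dv .
\end{equation}
The conformal operator in \eqref{Sbos} must have the form $-\Box+\beta\gr\dv$. On the weight $m_1=j-1$ its eigenvalue is $p^2(1-\beta)$, so \eqref{eig} fixes $\beta=4/(D+2j-2)$. The conformal Lagrangian and kinetic operator are thus those of \cite{EO},
\begin{equation}\label{Lj}
{\cal L}_j[f]=\tfrac12|\partial f|^2-\frac{2}{D+2j-2}\,|\dv f|^2,\qquad K^{(j)}=-\Box+\frac4{D+2j-2}\gr\dv .
\end{equation}

Let $D>4$ and $s\geq2$, and set $N=D+2s-4$. Write the double-traceless Fronsdal field as $h+u^2\chi$, with $h$ and $\chi$ traceless of ranks $s$ and $s-2$. The Fronsdal Lagrangian \cite{Fronsdal} and its gauge symmetry become
\begin{gather}
{\cal L}_{\rm F}=\tfrac12|\partial h|^2-\tfrac12N(N-2)|\partial\chi|^2-\tfrac12\big|\dv h-(N-2)\gr\chi\big|^2,\\
\delta h=\gr\xi,\qquad \delta\chi=\tfrac1N\dv\xi ,
\end{gather}
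with $\xi$ traceless of rank $s-1$. We add the gauge-fixing term
\begin{equation}\label{gf}
{\cal L}_{\rm g.f.}=\frac{N-2}{2(N+2)}\,\big|\dv h-(N+2)\gr\chi\big|^2 .
\end{equation}
The terms mixing $h$ and $\chi$ cancel, and the terms in $h$ add up to ${\cal L}_s[h]$. Using \eqref{dg} and integrating by parts, the terms in $\chi$ are
\begin{equation}
-\tfrac12N(N-2)|\partial\chi|^2+2(N-2)|\gr\chi|^2=-\tfrac12(N-2)(N-4)|\partial\chi|^2+2(N-4)|\dv\chi|^2 ,
\end{equation}
which is a multiple of ${\cal L}_{s-2}[\chi]$. The Faddeev-Popov operator follows from
\begin{equation}
\delta\big(\dv h-(N+2)\gr\chi\big)=\Box\xi-\tfrac4N\gr\dv\xi=-K^{(s-1)}\xi .
\end{equation}
The complete gauge-fixed Lagrangian, with ghosts $c$ and $\bar c$, is therefore
\begin{equation}\label{final}
{\cal L}={\cal L}_s[h]-(D+2s-6)(D+2s-8)\,{\cal L}_{s-2}[\chi]+\la\bar c,K^{(s-1)}c\ra .
\end{equation}
By Section \ref{regular}, each of the three terms is conformally invariant and has an invertible kinetic operator. All the fields are primaries of dimension $(D-2)/2$. This is the conformal gauge conjectured in \cite{FHH}, and for $s=2$ it reduces to the one found there.

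The choice \eqref{gf} is unique among multiples of the square of a linear combination of $\dv h$ and $\gr\chi$. We showed below \eqref{rec} that the kernel of a conformally covariant second order operator is a subrepresentation. Such an operator therefore vanishes if it annihilates the transverse tensors. This forces the mixing term $\la\chi,\dv^2h\ra$ to be absent and the operator on $h$ to be $K^{(s)}$. These two conditions fix both gauge parameters.

For half-integer spin $s=r+\frac12\geq\frac32$ and any $D\geq4$, the Fang-Fronsdal Lagrangian \cite{FF} is
\begin{equation}
{\cal L}_{\rm FF}=\big\la\bar\psi,\ R\,\big(\slashed\partial-u\cdot\partial\,\slashed\partial_u\big)\psi\big\ra,\qquad R=1-\tfrac12\slashed u\,\slashed\partial_u-\tfrac14u^2\partial_u^2 .
\end{equation}
Here $\psi=\psi_0+\slashed u\,\psi_1+u^2\psi_2$, with $\psi_j$ $\gamma$-traceless of rank $r-j$. The gauge symmetry is $\delta\psi=u\cdot\partial\,\varepsilon$, with $\varepsilon$ $\gamma$-traceless. Taking the $\gamma$-trace of this transformation gives
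\begin{equation}
(D+2r-2)\,\delta\psi_1={\cal P}\,\slashed\partial\,\varepsilon ,
\end{equation}
where ${\cal P}$ removes $\gamma$-traces. The right side is the invertible operator \eqref{Sferm}. So $\psi_1=0$ is a complete gauge condition, and its ghost action is conformal.

In this gauge $\psi_0$ and $\psi_2$ do not mix, because one derivative cannot connect their representations. To find the term in $\psi_2$, set $N=D+2r-4$. Then $R\,u^2\psi_2=-\frac N2u^2\psi_2$, and the $\gamma$-traceless part of $\partial_u^2(\slashed\partial-u\cdot\partial\,\slashed\partial_u)u^2\psi_2$ is $(2N-4){\cal P}\slashed\partial\psi_2$. Hence
\begin{equation}
{\cal L}=\la\bar\psi_0,\slashed\partial\psi_0\ra-N(N-2)\la\bar\psi_2,\slashed\partial\psi_2\ra+\la\bar c,\slashed\partial c\ra .
\end{equation}
This is a sum of conformal actions of the form \eqref{Sferm}, which completes the proof of statement 4.

\section{Conclusions}

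We have shown that the gauge-invariant theory of every free massless particle of finite spin in $D\geq4$ is a subsector of a free CFT with a local action. This answers the question of \cite{ENR} affirmatively for this class, and proves the higher spin conjecture of \cite{FHH}. The absence of a conformal gauge for the photon and graviton in $D=4$ is due to the height of their Young diagrams. It is a separate condition from conformal invariance of the theory, as the gravitino in $D=4$ and the hook field in $D=6$ show. Whenever an extension is needed, it gives up both unitarity and the operator form of the field equations.

For mixed symmetry fields we constructed the conformal theory of the traceless potential or of its partial field strength, which is all that the embedding requires. We have not shown that the traces and the tower of ghosts for ghosts of the Labastida action can also be made conformal, as happens in \eqref{final}. It would be interesting to find such a gauge-fixing. Whether every interacting unitary scale invariant theory admits a conformal extension is not addressed by our arguments.

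\end{document}
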